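# A short proof that BV is not dense in BD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahti and Nguyen recently used Riesz products to prove that BV is not norm dense in the space BD of functions of bounded deformation. We give a short elementary proof of their full theorem. We write a product of two Cantor functions as $F(x)G(y)=\Phi+\Psi$, where $\Phi$ is twice continuously differentiable in $x$ and $\Psi$ is twice continuously differentiable in $y$. The counterexample is then $u=2(\partial_x\Phi,\partial_y\Psi)$. The proof uses no Fourier analysis, probabilistic argument, weak compactness or slicing theory.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open. A field $u\in L^1(\Omega;\mathbb R^n)$ belongs to $\mathrm{BV}(\Omega;\mathbb R^n)$ if its distributional derivative $Du$ is a finite measure. It belongs to $\mathrm{BD}(\Omega)$ if $Eu=\frac12(Du+Du^T)$ is a finite measure. The BD norm is $\|u\|_{L^1(\Omega)}+|Eu|(\Omega)$, with the total variation taken in the Frobenius norm. We write $\mathcal L^n$ for Lebesgue measure.

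Ornstein's non-inequality [7] implies that $\mathrm{BV}\ne\mathrm{BD}$ when $n\ge2$. Conti, Faraco and Maggi [4] gave a simpler proof of this fact; see also [3, §4]. The stronger statement that BV is not even dense in BD was proved in October 2026.

**Theorem 1** (Lahti–Nguyen [6, Theorem 1.1]). *Let $Q=(0,1)^2$. There exist $u\in C(\overline Q;\mathbb R^2)\cap\mathrm{BD}(Q)$, functions $H_1,H_2\in C(\overline Q)$, and singular nonatomic probability measures $\nu_1,\nu_2$ on $(0,1)$ such that, with $\mu=\nu_1\otimes\nu_2$,*

$$
Eu=\begin{pmatrix}H_1&0\\0&H_2\end{pmatrix}\mathcal L^2+\begin{pmatrix}0&1\\1&0\end{pmatrix}\mu \tag{1}
$$

*and*

$$
\inf_{v\in \mathrm{BV}(Q;\mathbb R^2)}|E(u-v)|(Q)\ge\sqrt2 . \tag{2}
$$

*Consequently, BV is not norm dense in BD. More generally, for every $n\ge2$ and every nonempty open $\Omega\subset\mathbb R^n$, there is $U\in C_c(\Omega;\mathbb R^n)\cap\mathrm{BD}(\Omega)$ at positive distance from $\mathrm{BV}(\Omega;\mathbb R^n)$ in the BD norm.*

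To my knowledge, the only previous proof is that of [6], where $\nu_1$ and $\nu_2$ are lacunary Riesz products with interlaced frequencies.

**What is new.** This note gives a simpler, self-contained proof of all of Theorem 1. The main observation is that the approximations to $\nu_1$ and $\nu_2$ need no frequency structure. It is enough that each step changes their *distribution functions* very little in the supremum norm. This leaves us free to move all the mass onto a tiny set at every step, so singularity and the absence of atoms are built into the construction.

| Task | Proof in [6] | Proof here |
|---|---|---|
| Constructing $\nu_1,\nu_2$ | Uniqueness of signed frequency sums, Fourier coefficients, weak compactness | Uniform limits of monotone functions |
| Singularity | Second moments, Chebyshev's inequality, Borel–Cantelli | The supports shrink |
| Absence of atoms | The identity $\nu_1*\nu_2=\mathcal L^1$ on the circle | The limits are continuous |
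| Constructing $u$ | Fourier primitives, frequency localization, Wiener algebra estimates | $u=2(\partial_1\Phi,\partial_2\Psi)$ |
| Separation from BV | The BV slicing theorem | One integration by parts |

As a by-product, $\nu_1$ and $\nu_2$ can be taken with supports of Hausdorff dimension zero (Section 4).

**What is borrowed.** Two ideas come from [6]. The first is that derivatives of BV functions do not charge a product of two null sets, which is the obstruction to density. The second is to modify the two variables alternately and telescope. Lahti and Nguyen in turn credit related Riesz-product constructions to Kazaniecki and Wojciechowski (see [5]). The splitting (4) below is a summation by parts, of the same form as Bony's paraproduct decomposition [2].

## 2. Splitting a product of two Cantor functions

By a *Cantor function* we mean a continuous function $F(t)=\nu((-\infty,t])$, where $\nu$ is a probability measure carried by a compact Lebesgue-null subset of $(0,1)$. Such a measure $\nu$ is singular, and it is nonatomic because $F$ is continuous.

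**Proposition 2.** *There are Cantor functions $F,G$ such that*

$$
F(x)G(y)=\Phi(x,y)+\Psi(x,y)\qquad\text{on }\mathbb R^2,
$$

*where $\Phi,\partial_1\Phi,\partial_1^2\Phi$ and $\Psi,\partial_2\Psi,\partial_2^2\Psi$ exist and are continuous on $\mathbb R^2$.*

Let $\mathcal S$ be the set of functions $F(t)=\int_{-\infty}^t f$ with $f\in C_c^\infty((0,1))$, $f\ge0$ and $\int f=1$. For $F\in\mathcal S$ put

$$
\|F\|_{C^2}=\max\{\|F\|_\infty,\|F'\|_\infty,\|F''\|_\infty\}\in[1,\infty).
$$

Call $\tilde F\in\mathcal S$ an *$\varepsilon$-refinement* of $F$ if

$$
\|\tilde F-F\|_\infty\le\varepsilon,\qquad
\operatorname{supp}\tilde F'\subset\operatorname{supp}F',\qquad
\mathcal L^1(\operatorname{supp}\tilde F')\le\varepsilon .
$$

**Lemma 3.** *Every $F\in\mathcal S$ has an $\varepsilon$-refinement, for every $\varepsilon>0$.*

*Proof.* Take an integer $N\ge1/\varepsilon$ and points $0=t_0<\dots<t_N=1$ with $F(t_j)=j/N$. Each $(t_{j-1},t_j)$ contains a nonempty open interval $I_j$, of length at most $\varepsilon/N$, on which $F'>0$. Choose nonnegative $b_j\in C_c^\infty(I_j)$ with $\int b_j=1/N$, and define $\tilde F\in\mathcal S$ by $\tilde F'=b_1+\dots+b_N$.

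The two support conditions hold by the choice of the $I_j$. On $[t_{j-1},t_j]$ both $F$ and $\tilde F$ take values in $[\frac{j-1}N,\frac jN]$, and outside $[0,1]$ they agree. Hence $\|\tilde F-F\|_\infty\le1/N\le\varepsilon$. ∎

*Proof of Proposition 2.* Start with any $F_0,G_0\in\mathcal S$. For $k=1,2,\dots$ choose, in this order,

$$
\begin{aligned}
&F_k,\ \text{ a }\ \bigl(2^{-k}/\|G_{k-1}\|_{C^2}\bigr)\text{-refinement of }F_{k-1},\\
&G_k,\ \text{ a }\ \bigl(2^{-k}/\|F_{k}\|_{C^2}\bigr)\text{-refinement of }G_{k-1}.
\end{aligned}\tag{3}
$$

Both tolerances are at most $2^{-k}$. So $F_k$ converges uniformly to a continuous nondecreasing function $F$, which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. It is the distribution function of a probability measure $\nu_1$.

The compact sets $A_k=\operatorname{supp}F_k'\subset(0,1)$ decrease, and $\mathcal L^1(A_k)\le2^{-k}$. On any interval disjoint from $A_k$, every $F_m$ with $m\ge k$ is constant, and hence so is $F$. Thus $\nu_1$ is carried by the compact null set $\bigcap_kA_k$, and $F$ is a Cantor function. In the same way, $G=\lim G_k$ is a Cantor function.

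Sum the identity

$$
F_k(x)G_k(y)-F_{k-1}(x)G_{k-1}(y)=F_k(x)\,(G_k-G_{k-1})(y)+(F_k-F_{k-1})(x)\,G_{k-1}(y)
$$

over $k\ge1$ to obtain

$$
F(x)G(y)=\underbrace{F_0(x)G_0(y)+\sum_{k\ge1}F_k(x)\,(G_k-G_{k-1})(y)}_{\Phi(x,y)}
+\underbrace{\sum_{k\ge1}(F_k-F_{k-1})(x)\,G_{k-1}(y)}_{\Psi(x,y)} . \tag{4}
$$

By (3), the $k$-th term of the first series and its first two $x$-derivatives are bounded by

$$
\|F_k\|_{C^2}\,\|G_k-G_{k-1}\|_\infty\le2^{-k}.
$$

Likewise, the $k$-th term of the second series and its first two $y$-derivatives are bounded by

$$
\|F_k-F_{k-1}\|_\infty\,\|G_{k-1}\|_{C^2}\le2^{-k}.
$$

So both series converge uniformly together with these derivatives, which proves the proposition. ∎

## 3. Proof of Theorem 1

Take $F,G,\Phi,\Psi$ from Proposition 2. Let $\nu_1,\nu_2$ be the singular nonatomic probability measures with distribution functions $F,G$, and let $A,B\subset(0,1)$ be compact null sets carrying them. Put $\mu=\nu_1\otimes\nu_2$. Since $F(x)G(y)=\mu\bigl((-\infty,x]\times(-\infty,y]\bigr)$, Fubini's theorem gives

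$$
\partial_1\partial_2\bigl(F(x)G(y)\bigr)=\mu
$$

in the sense of distributions. We treat all $n\ge2$ at once and write $Q_n=(0,1)^n$. When $n=2$, the factors $\mathcal L^{n-2}$ and $(0,1)^{n-2}$ below are omitted.

**Step 1: the field.** Define a continuous field on $\mathbb R^n$ by

$$
u(x)=2\bigl(\partial_1\Phi(x_1,x_2),\ \partial_2\Psi(x_1,x_2),\ 0,\dots,0\bigr).
$$

The entries $(Eu)_{11}$ and $(Eu)_{22}$ are the continuous functions $H_1=2\partial_1^2\Phi$ and $H_2=2\partial_2^2\Psi$. Since distributional derivatives commute,

$$
(Eu)_{12}=(Eu)_{21}=\partial_2\partial_1\Phi+\partial_1\partial_2\Psi=\partial_1\partial_2(\Phi+\Psi)=\mu\otimes\mathcal L^{n-2}. \tag{5}
$$

All other entries vanish. Thus $Eu$ is a locally finite measure on $\mathbb R^n$, so $u\in\mathrm{BD}(Q_n)$. For $n=2$ this proves (1).

**Step 2: the distance from BV.** Let $v\in\mathrm{BV}(Q_n;\mathbb R^n)$. Since $A$ is compact, there are smooth functions $\chi_m:\mathbb R\to[0,1]$ converging at every point to the indicator function of $A$. For $\varphi\in C_c^\infty(Q_n)$, integration by parts in $x_2$ gives

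$$
\int\chi_m(x_1)\,\varphi\;d(\partial_2v_1)=-\int\chi_m(x_1)\,v_1\,\partial_2\varphi\;dx .
$$

Let $m\to\infty$. By dominated convergence and $\mathcal L^1(A)=0$,

$$
\int_{\{x_1\in A\}}\varphi\;d(\partial_2v_1)=0 .
$$

As $\varphi$ is arbitrary, the restriction of the measure $\partial_2v_1$ to $\{x_1\in A\}$ is zero. Symmetrically, the restriction of $\partial_1v_2$ to $\{x_2\in B\}$ is zero.

The set $K=A\times B\times(0,1)^{n-2}$ lies in both of these sets, so $(Ev)_{12}(K)=0$. On the other hand, $(Eu)_{12}(K)=1$ by (5). The matrix $E(u-v)(K)$ therefore has its $(1,2)$ and $(2,1)$ entries equal to $1$, and

$$
|E(u-v)|(Q_n)\ \ge\ |E(u-v)(K)|\ \ge\ \sqrt2 . \tag{6}
$$

For $n=2$ this is (2).

**Step 3: arbitrary open sets.** Translating the domain and dilating it by $r>0$ preserves the classes $C_c$, BV and BD. It multiplies the two terms of the BD norm by $r^n$ and $r^{n-1}$. We may therefore assume that $[0,1]^n\subset\Omega$.

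Choose $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $[0,1]^n$, and set $U=\eta u\in C_c(\Omega;\mathbb R^n)$. Then

$$
EU=\eta\,Eu+\tfrac12\,(u\otimes\nabla\eta+\nabla\eta\otimes u)\,\mathcal L^n
$$

is a finite measure, so $U\in\mathrm{BD}(\Omega)$. Since $U=u$ on $Q_n$, inequality (6) gives

$$
|E(U-v)|(\Omega)\ge|E(u-v)|(Q_n)\ge\sqrt2
$$

for every $v\in\mathrm{BV}(\Omega;\mathbb R^n)$. This completes the proof of Theorem 1. ∎

## 4. A by-product

The intervals in Lemma 3 may be as short as we please. This gives the following addition to Theorem 1.

**Corollary 4.** *In Theorem 1, the measures $\nu_1,\nu_2$ can be chosen with compact supports of Hausdorff dimension $0$. The set $K$, which carries the singular part of $Eu$ in $Q_n$, then has Hausdorff dimension $n-1$.*

*Proof.* We use Lemma 3 only with $\varepsilon\le1$, so we may require the lengths $\ell_j$ of the intervals $I_j$ to satisfy the stronger bound $\ell_j\le(\varepsilon/N)^{1/\varepsilon}$. Then $\sum_j\ell_j^{\,s}\le\varepsilon$ whenever $s\ge\varepsilon$.

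Take $A=\bigcap_k\operatorname{supp}F_k'$ and $B=\bigcap_k\operatorname{supp}G_k'$. The intervals used to construct $F_k$ cover $A$, and the tolerances in (3) tend to $0$. Hence $\mathcal H^s(A)=0$ for every $s>0$, and the same holds for $B$.

Each set $I_j\times(0,1)^{n-1}$ is covered by at most $(2/\ell_j)^{n-1}$ cubes of side $\ell_j$. So $\mathcal H^{n-1+s}(K)=0$ for every $s>0$, and $\dim K\le n-1$. For the reverse inequality we use the known fact that, for every BD field $w$, the measure $|Ew|$ vanishes on $\mathcal H^{n-1}$-null Borel sets [1]. Since $|Eu|(K)>0$, it follows that $\mathcal H^{n-1}(K)>0$. ∎

By the same fact from [1], no set charged by the symmetric derivative of a BD field can have smaller dimension.
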